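\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{Int}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title[Isolated circular orders on virtually free groups]{Density of isolated circular orders on virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

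\begin{document}

\begin{abstract}
We determine the space of circular orders of every finitely generated, circularly orderable, virtually free group $G$ that is not virtually cyclic. If the first Betti number of $G$ is odd, this space is a Cantor set. If it is even, the isolated circular orders are dense, they form infinitely many $\Aut(G)$-orbits, and the remaining orders form a Cantor set. We also decide which torsion-free central $\ZZ$-extensions of these groups have isolated left orders. In particular, isolated left orders are dense for the braid group $B_3$ and for the torus knot groups.
\end{abstract}

\maketitle

\section{Introduction}

A circular order on a group $\Gamma$ is a cyclic arrangement of its elements that is preserved by left multiplication. When $\Gamma$ is countable, the circular orders form a compact, metrizable, totally disconnected space $CO(\Gamma)$. The isolated points of this space are the orders determined by finitely many of their values.

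Every circular order on a countable group is the order of a free orbit of an action on the circle, so isolation can be studied dynamically. In this way Mann and Rivas \cite{MR} found infinitely many non-conjugate isolated circular orders on the free group $F_{2n}$. Malicet, Mann, Rivas and Triestino \cite{MMRT} showed that free groups of odd rank have none. Matsumoto \cite{Mat1,Mat2} treated $\PSL(2,\ZZ)$. Jibiki and Maruyama \cite{JM} then proved that $F_{2n}*\ZZ_{m_1}*\cdots*\ZZ_{m_k}$, unless it is virtually cyclic, has infinitely many isolated circular orders up to automorphism.

We settle the existence question for virtually free groups and determine the whole space of orders. Write $b_1(G)$ for the rank of the abelianization of $G$.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated virtually free group which is circularly orderable and not virtually cyclic.
\begin{enumerate}[(1)]
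\item If $b_1(G)$ is odd, then $G$ has no isolated circular order. Thus $CO(G)$ is a Cantor set.
\item If $b_1(G)$ is even, then the isolated circular orders are dense in $CO(G)$ and form infinitely many $\Aut(G)$-orbits. The non-isolated circular orders form a Cantor set.
\end{enumerate}
\end{theorem}

Let $\cP$ be the union of the middle-thirds Cantor set and the midpoints of the deleted intervals. By a theorem of Pe\l czy\'nski \cite{Pel}, $\cP$ is the only compact, metrizable, totally disconnected space whose isolated points are dense and whose derived set is a Cantor set. So $CO(G)$ is homeomorphic to $\cP$ in case (2).

A finitely generated virtually free group is circularly orderable exactly when it is free-by-(finite cyclic) \cite[Theorem C]{AAMMT}. Hence Theorem \ref{thm:main} covers all the groups above. It shows that the parity hypothesis in \cite{JM} is necessary, and it applies to groups such as $\SL(2,\ZZ)*\ZZ_5$ that are not free products of cyclic groups. To our knowledge, the density statement is new even for $F_2$ and $\PSL(2,\ZZ)$.

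There is a parallel question for the space $LO(\Gamma)$ of left orders. Free groups of rank at least two have no isolated left orders \cite{McC,Nav1}, and neither do nontrivial free products \cite{Riv}. Braid groups \cite{DD} and torus knot groups \cite{Nav2,Ito} do have them. The group $F_n\times\ZZ$ has them exactly when $n$ is even \cite{MR,MMRT}. Infinitely many up to automorphism are known for $B_3$ \cite{Mat1}, and for one particular central extension of each of the free products in \cite{JM}. Our second theorem treats all torsion-free central $\ZZ$-extensions.

\begin{theorem}\label{thm:left}
Let $G$ be a finitely generated virtually free group which is not virtually cyclic. Let $1\to\langle z\rangle\to\hG\to G\to1$ be a central $\ZZ$-extension with $\hG$ torsion-free.
\begin{enumerate}[(1)]
\item If $b_1(G)$ is odd, then $LO(\hG)$ is a Cantor set.
\item If $b_1(G)$ is even, then the isolated left orders of $\hG$ form infinitely many $\Aut(\hG)$-orbits. They form a dense subset of the set of left orders for which $\langle z\rangle$ is cofinal.
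\item If $b_1(G)=0$, then the isolated left orders are dense in $LO(\hG)$, and $LO(\hG)$ is homeomorphic to $\cP$.
\end{enumerate}
\end{theorem}

Part (3) applies to $B_3$ and to the groups of all nontrivial torus knots.

The isolated orders in \cite{JM} come from a Fuchsian group and its lifts to finite covers of the circle. We instead start from an arbitrary circular order and approximate it by a ping-pong action. The gaps of such an action fall into finitely many orbits, and their number is congruent to $b_1(G)+1$ modulo $2$. The main new step is an arbitrarily small surgery which merges three orbits of gaps into one. When only one orbit is left, the order is isolated.

\section{Preliminaries}

\subsection{Circular orders}
A \emph{circular order} on $\Gamma$ is a left-invariant map $c\colon\Gamma^3\to\{0,\pm1\}$ which vanishes exactly on the triples with a repeated entry and satisfies
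\[
c(g_2,g_3,g_4)-c(g_1,g_3,g_4)+c(g_1,g_2,g_4)-c(g_1,g_2,g_3)=0 .
\]
We give $CO(\Gamma)$ the topology of pointwise convergence. Automorphisms act on it by precomposition.

All actions on $S^1=\RR/\ZZ$ or $\RR$ are by orientation-preserving homeomorphisms. The words \emph{left} and \emph{right} refer to the orientation. Actions on $S^1$ come with a base point $x_0$. When the action $\rho$ is understood, we write $gp$ for $\rho(g)(p)$, and we call the points of $\Gamma x_0$ \emph{orbit points}.

An action \emph{realizes} $c$ if the orbit of $x_0$ is free and is circularly ordered by $c$. Every circular order on a countable group has a realization \cite[Section 2]{MR}. If instead $x_0$ has stabilizer $H$, then each left order on $H$ defines a circular order on $\Gamma$: replace the point $gx_0$ by the ordered coset $gH$. We call these the \emph{refinements} of the action. Different left orders on $H$ give different refinements.

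Suppose $f\in\Homeo_+(S^1)$ moves $x_0$. The rotation number $\rot(f)$ is within $1/k$ of the proportion of indices $0\le j<k$ with $x_0\in(f^jx_0,f^{j+1}x_0]$. So the rotation number $\rot_c(g)$ of $g$ is the same in all realizations of $c$, and it is continuous in $c$. Moreover, if $c$ refines $\rho$ and $\langle g\rangle$ acts freely on its $\rho$-orbit of $x_0$, then $\rot_c(g)=\rot\rho(g)$.

A \emph{cut} of $c$ is a linear order on $\Gamma$, not assumed invariant, such that $c(g_1,g_2,g_3)=1$ whenever $g_1<g_2<g_3$. The group permutes the cuts. In a realization, every point that is not an orbit point determines a cut, with the large elements to its left and the small ones to its right. A \emph{jump} is a cut with both a largest and a smallest element. A subset of $\Gamma$ is \emph{convex} if it is an interval of some cut.

\subsection{Left orders}
A \emph{left order} is a left-invariant linear order. The space $LO(\Gamma)$ is topologized by pointwise convergence of the signs of elements. A subgroup is \emph{cofinal} if every element of $\Gamma$ lies between two of its elements.

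Let $\widehat\Gamma$ be a central extension of $\Gamma$ by $\langle z\rangle\cong\ZZ$. Let $LO_+(\widehat\Gamma)$ be the set of left orders for which $z>1$ and $\langle z\rangle$ is cofinal. For such an order, each element of $\Gamma$ has a unique lift in $[1,z)$. Comparing these lifts defines a circular order on $\Gamma$, and we get a continuous map $\pi\colon LO_+(\widehat\Gamma)\to CO(\Gamma)$ \cite[Proposition 5.1]{MR}.

We use the following standard description of the fibers of $\pi$; see \cite{Zhe,CG}. For $c\in CO(\Gamma)$, put $f_c(g,h)=1$ if $g,h\ne1$ and either $gh=1$ or $c(1,gh,g)=1$. Put $f_c(g,h)=0$ otherwise. Let $\Gamma_c$ be $\Gamma\times\ZZ$ with the product
\[
(g,i)(h,j)=(gh,\,i+j+f_c(g,h)).
\]
Order $\Gamma_c$ first by the integer coordinate and then by the cut of $c$ with smallest element $1$. Then $\pi^{-1}(c)$ consists of the pullbacks of this order under the isomorphisms of central extensions $\widehat\Gamma\to\Gamma_c$.

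\subsection{Virtually free groups and known results}\label{subsec:tree}
From now on $G$ is finitely generated, virtually free and not virtually cyclic. It acts cocompactly, without inversions and with finite stabilizers on a locally finite tree $T$ \cite{KPS}. We may assume that $T$ has no vertex of valence one. Torsion-free subgroups act freely on $T$, so they are free. The graph $G\backslash T$ has first Betti number $b_1(G)$.

Fix a vertex $o$. We write $e=(u,v)$ for the oriented edge from $u$ to $v$, and $\bar e$ for its reverse. The part of $T$ \emph{beyond} $e$ is the side containing $v$. Put
\[
L_e=\{x\in G : xo\text{ is beyond }e\}.
\]
Then $G=L_e\sqcup L_{\bar e}$, and both parts are infinite.

An action of $G$ on $S^1$ is \emph{admissible} if finite subgroups act freely. Realizations of circular orders are admissible. In an admissible action the stabilizer of $x_0$ is torsion-free, hence free, so refinements exist. The \emph{torsion data} of an action, or of a circular order, is the rotation number restricted to the elements of finite order. These elements form finitely many conjugacy classes, so the torsion data is locally constant on $CO(G)$.

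The torsion data of an admissible action is the restriction of a homomorphism $\theta\colon G\to\QQ/\ZZ$. Indeed, in the graph of groups presentation of $G$, use the rotation number on the vertex groups and $0$ on the stable letters. This is the argument of \cite[Theorem C]{AAMMT}.

Several ingredients below have precedents. Isolated orders were related to ping-pong dynamics in \cite[Theorem 1.5]{MR} for free groups and in \cite{Mat2} for $\PSL(2,\ZZ)$. Ping-pong partitions for virtually free groups were introduced, in a different form, in \cite{AAMMT}. Lemma \ref{lem:parity} extends to trees of finite groups the Euler characteristic count of \cite{MMRT}. The deformations in Subsection \ref{subsec:bending} are the classical bending deformations.

\section{Isolated circular orders}

\subsection{Bending}\label{subsec:bending}
Let $\rho$ be admissible. Consider a family $(h_e)$ in $\Homeo_+(S^1)$, indexed by the oriented edges of $T$, such that
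\[
h_{\bar e}=h_e^{-1},\qquad h_{ge}=\rho(g)h_e\rho(g)^{-1}.
\]
To give such a family is to choose, for one edge $e$ in each orbit of unoriented edges, a homeomorphism $h_e$ commuting with the stabilizer $G_e$. Put $\Phi_v=h_{e_1}\cdots h_{e_k}$, where $e_1,\dots,e_k$ is the geodesic from $o$ to $v$, and put $\rho'(g)=\Phi_{go}\rho(g)$. Then
\begin{equation}\label{eq:equiv}
\rho'(g)\Phi_v=\Phi_{gv}\rho(g).
\end{equation}
So $\rho'$ is an action, and on $G_v$ it is conjugate to $\rho$ by $\Phi_v$. We call it a \emph{bending} of $\rho$. It is admissible and has the same torsion data as $\rho$. If $f_1,\dots,f_k$ is the geodesic from a vertex $v$ to $xo$, then
\begin{equation}\label{eq:track}
\rho'(x)x_0=\Phi_v\,h_{f_1}\cdots h_{f_k}\big(\rho(x)x_0\big).
\end{equation}

A \emph{window} is a finite subtree $W$ which contains $o$ and an edge from every orbit. For a vertex or an edge $a$, put $X_a=\{x\in G: a\subset xW\}$. These sets are finite and nonempty, and $X_{ga}=gX_a$. Let $U_W(c)$ be the set of circular orders that agree with $c$ on every $X_v$. As $W$ grows, these open sets form a neighborhood basis of $c$. A \emph{$W$-bending} is a bending in which every $h_e$ fixes $\rho(X_e)x_0$ pointwise.

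\begin{lemma}\label{lem:bend}
\begin{enumerate}[(1)]
\item If $\rho$ realizes $c$, then every refinement of a $W$-bending of $\rho$ lies in $U_W(c)$.
\item If $\rho$ realizes $c$, then $U_W(c)\ne\{c\}$ if and only if $x_0$ has nontrivial stabilizer in some $W$-bending of $\rho$.
\item If $\rho$ and $\rho'$ are admissible with the same torsion data, then a path of bendings of $\rho$ joins $\rho$ to a conjugate of $\rho'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x\in X_v$, then the geodesic from $v$ to $xo$ lies in $xW$. By \eqref{eq:track}, $\rho'(x)x_0=\Phi_v(\rho(x)x_0)$. So the points of $X_v$ stay distinct and keep their circular order.

(3) For one vertex $v$ in each orbit, choose $\Psi_v\in\Homeo_+(S^1)$ conjugating $\rho|_{G_v}$ to $\rho'|_{G_v}$. Put $\Psi_{gv}=\rho'(g)\Psi_v\rho(g)^{-1}$, and put $h_e=\Psi_u^{-1}\Psi_v$ for $e=(u,v)$. The resulting bending of $\rho$ is $\Psi_o^{-1}\rho'\Psi_o$. The centralizer of a finite group of rotations in $\Homeo_+(S^1)$ is path-connected, by linear interpolation of lifts. So we can deform the family $(h_e)$ to the identity.

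(2) A nontrivial stabilizer has at least two left orders, so one implication follows from (1). Conversely, let $\rho'$ realize an order $c'\in U_W(c)$ other than $c$. The correspondence $\rho(x)x_0\mapsto\rho'(x)x_0$, for $x\in X_v$, preserves the circular order and is $G_v$-equivariant. It extends to a $G_v$-equivariant homeomorphism, which we take as $\Psi_v$ in the proof of (3). Then $\Psi_o$ fixes $x_0$ and $h_e$ fixes $\rho(X_e)x_0$. Linear interpolation keeps these points fixed. We obtain a path of $W$-bendings from $\rho$ to a realization of $c'$. If the orbit of $x_0$ were free all along the path, its circular order would be constant by continuity.
\end{proof}

\subsection{Construction of ping-pong actions}

\begin{definition}
A \emph{ping-pong partition} for an admissible action is a family $\cD=(D_e)$ indexed by the oriented edges of $T$. Each $D_e$ is a nonempty finite union of disjoint nondegenerate closed intervals of $S^1$, and we require:
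\begin{enumerate}[(P1)]
\item $D_{ge}=gD_e$ for all $g\in G$;
\item $D_{\bar e}$ is the closure of $S^1\setminus D_e$;
\item $D_e\cap D_f=\emptyset$ if $e\ne f$ have the same origin;
\item $x_0\notin D_e$ if $e$ has origin $o$.
\end{enumerate}
\end{definition}

Let $O_v$ be the complement of the union of the sets $D_e$ with origin $v$. Its components are the \emph{cells at $v$}, and we say that their points \emph{lie at $v$}. By (P2) and (P3), if $f=(v,w)$ follows $e=(u,v)$ and $w\neq u$, then $D_f\subset\Int D_e$. Hence $O_w\subset\Int D_e$ for every vertex $w$ beyond $e$, and the sets $O_w$ are pairwise disjoint.

The point $xx_0$ lies at $xo$. It follows that the orbit of $x_0$ is free, that each cell contains finitely many orbit points, and that
\begin{equation}\label{eq:sides}
L_e=\{x\in G: xx_0\in D_e\}.
\end{equation}

For $e=(u,v)$, each point of $\partial D_e$ is the common endpoint of a cell at $u$ and a cell at $v$. So every cell $C$ has an adjacent cell $\tau(C)$ on its right, and $\tau$ is an equivariant permutation of the cells. The orbits of $\tau$ are infinite, since otherwise finitely many cells would fill the circle. The union of the cells in one $\tau$-orbit and of their endpoints is an open interval, which we call a \emph{gap}. Distinct gaps are disjoint, and orbit points do not accumulate inside a gap.

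There are finitely many $G$-orbits of cells. Let $\nu(\cD)$ be the number of cycles of $\tau$ on this finite set. It equals the number of $G$-orbits of gaps. Exactly one orbit of gaps contains orbit points.

\begin{lemma}\label{lem:parity}
$\nu(\cD)\equiv b_1(G)+1\pmod 2$.
\end{lemma}

\begin{proof}
Consider the pairs $(e,d)$, where $d$ is a component of $D_e$. Let $\sigma(e,d)$ be the next pair to the right among those whose edge has the same origin as $e$. Let $\varepsilon(e,d)=(\bar e,d')$, where $d'$ begins at the right endpoint of $d$. Identify $(e,d)$ with the cell at the origin of $e$ that begins at the right endpoint of $d$. Then $\tau=\varepsilon^{-1}\sigma$.

Pass to the set of $G$-orbits of pairs, of cardinality $N$. Let $G\backslash T$ have $V$ vertices and $E$ unoriented edges. Then $\sigma$ has $V$ cycles and $\varepsilon$ has $E$ cycles. The cycles of $\varepsilon$ have even length because there are no inversions, so $N$ is even. Comparing the signs of the permutations gives $\nu(\cD)\equiv V+E\pmod2$. Finally, $b_1(G)=E-V+1$.
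\end{proof}

We construct partitions by the following observation. Let $(E_e)$ be a family of nonempty finite unions of disjoint nondegenerate closed intervals that satisfies (P1), (P3) and (P4) for $\rho$. Let $(h_e)$ define a bending $\rho'$, and suppose that
\begin{equation}\label{eq:glue}
h_e(E_{\bar e})=\overline{S^1\setminus E_e}\quad\text{for all }e.
\end{equation}
Then, by \eqref{eq:equiv}, the sets $\Phi_u(E_e)$, for $e=(u,v)$, form a ping-pong partition for $\rho'$.

\begin{proposition}\label{prop:approx}
Every set $U_W(c)$ contains an order realized by an action with a ping-pong partition.
\end{proposition}

\begin{proof}
Let $\rho$ realize $c$, and start with $Z_e=(X_e\cap L_e)x_0$. Take one edge $e$ from each orbit of unoriented edges. Add finitely many $G_e$-orbits of points to $Z_e$ and $Z_{\bar e}$, so that these two disjoint sets become nonempty and alternate around the circle. Choose all the added orbits in pairwise distinct $G$-orbits, different from $Gx_0$. Extend by the rule $Z_{ge}=gZ_e$.

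If $e\ne f$ have the same origin $u$, then $Z_e\cap Z_f=\emptyset$. For the original points this holds because $L_e\cap L_f=\emptyset$. For the added points it holds because $G_u$ acts freely. Also $x_0\notin Z_e$ when $u=o$. So sufficiently small equivariant closed neighborhoods $E_e$ of the sets $Z_e$ satisfy (P1), (P3) and (P4).

Each component of $S^1\setminus(Z_e\cup Z_{\bar e})$ contains one point of $\partial E_{\bar e}$ and one point of $\partial E_e$. Choose $h_e$ commuting with $G_e$, fixing $Z_e\cup Z_{\bar e}$, and sending the first point to the second in each component. This defines a $W$-bending that satisfies \eqref{eq:glue}. Now apply Lemma \ref{lem:bend}(1).
\end{proof}

\subsection{Orders of finite type}
We say that $c\in CO(G)$ has \emph{finite type} if every $L_e$ is a finite union of convex sets. In that case $G$ is divided into finitely many maximal convex subsets of $L_e$ and $L_{\bar e}$, which we call the \emph{blocks} of $e$.

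Let $\kappa$ be a cut of such an order. All sufficiently large elements of $\kappa$ lie in one block of $e$. So, as $x$ increases in $\kappa$, the vertex $xo$ converges to a vertex or an end $\kappa_-$ of $T$. This limit is a vertex exactly when $\kappa$ has a largest element. Define $\kappa_+$ in the same way from the small elements.

We say that $\kappa$ \emph{crosses} the edges of the geodesic from $\kappa_-$ to $\kappa_+$. The cuts that cross $e$ are those between consecutive blocks of $e$. Hence there are finitely many $G$-orbits of pairs consisting of a cut and an edge that it crosses.

A cut is \emph{singular} if it is not a jump and $\kappa_-\ne\kappa_+$. Let $s(c)$ be the number of $G$-orbits of singular cuts. It is finite.

\begin{lemma}\label{lem:cuts}
Let $c$ have finite type.
\begin{enumerate}[(1)]
\item The stabilizer of any cut is trivial or infinite cyclic.
\item A cut with a largest or a smallest element is a jump, and $\kappa_-\ne\kappa_+$ for every jump.
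\item If $\kappa$ is singular, then $\kappa_-$ and $\kappa_+$ are ends. The stabilizer of $\kappa$ is infinite cyclic and translates the line between them.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $\kappa$ preserves a linear order on $G$, so it is torsion-free. Thus it acts freely on $T$. It also fixes $\kappa_-$, and (1) follows.

If $\kappa$ crosses infinitely many edges, its stabilizer is nontrivial by the finiteness noted above. Then $\kappa$ has neither a largest nor a smallest element. So if one of $\kappa_\pm$ is a vertex, both are, and $\kappa$ is a jump. This proves the first half of (2), and (3) follows.

Let $x$ be the largest and $x\alpha$ the smallest element of a jump. By invariance, $g\alpha$ is the successor of $g$ for every $g\in G$. If $\alpha$ had finite order, $\langle\alpha\rangle$ would be all of $G$. Hence $xo\ne x\alpha o$.
\end{proof}

\begin{lemma}\label{lem:model}
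\begin{enumerate}[(1)]
\item If an action has a ping-pong partition $\cD$, then the order $c$ that it realizes has finite type, and $s(c)\le\nu(\cD)-1$.
\item Every order $c$ of finite type has a realization with a ping-pong partition $\cD$ such that $s(c)=\nu(\cD)-1$. In particular, $s(c)\equiv b_1(G)\pmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The order has finite type by \eqref{eq:sides}. Let $\kappa$ be singular and cross $e$. The points of $S^1$ that determine $\kappa$ form a closed, possibly degenerate, interval $J_\kappa$. Its endpoints are accumulation points of the orbit, so they lie in no gap. By \eqref{eq:sides}, $J_\kappa$ meets $\partial D_e$. Hence $J_\kappa$ contains a whole gap, and this gap has no orbit points. The intervals $J_\kappa$ are disjoint and depend equivariantly on $\kappa$. The inequality follows.

(2) Insert into each jump and each singular cut $\kappa$ a copy of the open geodesic from $\kappa_-$ to $\kappa_+$, running from left to right. By Lemma \ref{lem:cuts}(2), the resulting circularly ordered $G$-set $\Omega\supset G$ is densely ordered. It is also separable, so its Dedekind completion is a circle. The action of $G$ on this circle realizes $c$, with base point $1\in G$.

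There is an equivariant projection $\Omega\to T$ which is the inclusion on each inserted geodesic and sends $x\in G$ to $xo$. The finitely many points above the midpoint of $e$ divide the circle into arcs, one for each block of $e$. Inside each arc, all points of $\Omega$ project to the same side of this midpoint as the block does. Let $D_e$ be the union of the closed arcs that correspond to blocks in $L_e$. Conditions (P1), (P2) and (P4) are immediate. If two of the closed arcs meet, they share an endpoint of one of them, which is a point of $\Omega$. Projecting this point to $T$ gives (P3).

Every point of $\Omega$ lies in a gap, and every gap meets $\Omega$. By connectedness, the geodesic inserted in a jump lies in the same gap as the adjacent orbit points. The line inserted in a singular cut is an entire gap, since orbit points accumulate at both of its ends. So the gaps without orbit points correspond equivariantly to the singular cuts. The congruence follows from Lemma \ref{lem:parity}.
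\end{proof}

We call the action and partition in (2) the \emph{standard model} of $c$, and we call its gaps without orbit points \emph{singular}. Orbit points accumulate at both endpoints of a singular gap. So distinct singular gaps have disjoint closures.

\subsection{A criterion for isolation}
We first describe the standard model near a singular gap $\xi$, with cut $\kappa$. Let $\beta$ be the generator of its stabilizer that translates towards $\kappa_-$. Let $e=(u,v)$ be an edge crossed by $\kappa$ and pointing towards $\kappa_-$. Let $m\in\xi$ be the point above the midpoint of $e$. Let $d_-$ be the component of $D_e$ that ends at $m$, and let $d_+$ be the component of $D_{\bar e}$ that begins at $m$.

The intervals $\beta^Nd_-\subset D_{\beta^Ne}$ decrease with $N$. Their intersection contains no point of $\Omega$, so it is just the left endpoint of $\xi$. Likewise, the intervals $\beta^{-N}d_+$ decrease to the right endpoint of $\xi$.

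\begin{lemma}\label{lem:deep}
Let $W$ be a window. Let $p\in d_-$ and $q\in d_+$ lie in cells whose gaps are not translates of $\xi$. Put $p_N=\beta^Np$ and $q_N=\beta^{-N}q$. For large $N$, there is an open interval $I\supset\bar\xi\cup\{p_N,q_N\}$ with the following properties.
\begin{enumerate}[(i)]
\item $\bar I\cap\partial D_e=\{m\}$ and $\bar I\cap X_ex_0=\emptyset$. The translates of $\bar I$ under $G_e$ are pairwise disjoint.
\item If $ge$ or $g\bar e$ is an edge of the geodesic from $v$ to the vertex at which $p_N$ lies, then $g^{-1}p_N\notin\bar I$.
\item If $ge$ or $g\bar e$ is an edge of the geodesic from $u$ to the vertex at which $q_N$ lies, then $g^{-1}q_N\notin\bar I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $N$, the conditions involve only finitely many points and translates. So it suffices to verify them for $I_N=[p_N,q_N]$ in place of $\bar I$, and then to enlarge $I_N$ slightly. The intervals $I_N$ decrease to $\bar\xi$, which satisfies (i). This proves (i). By symmetry it remains to prove (ii).

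Let $p$ lie at $w$, and let $Y$ be the finite tree $[v,\beta v]\cup[v,w]$. Let $S$ be the finite set of elements of $G$ that map $e$ into $Y$. The geodesic from $v$ to $\beta^Nw$ is contained in $\bigcup_{j=0}^N\beta^jY$. So every $g$ in (ii) has the form $g=\beta^jg'$ with $0\le j\le N$ and $g'\in S$. Then $g^{-1}p_N=g'^{-1}p_{N-j}$.

Suppose $g'\notin\langle\beta\rangle$. The points $g'^{-1}p_i$, for $i\geq0$, lie in gaps other than $\xi$. They converge to an endpoint of the singular gap $g'^{-1}\xi\ne\xi$. So the closure of this sequence misses $\bar\xi$, and therefore misses $I_N$ for large $N$.

Suppose $g'\in\langle\beta\rangle$, and write $g=\beta^k$. As $p_N\in D_e$, the geodesic stays beyond $e$, and so $k\ge1$. Thus $g^{-1}p_N=p_i$ with $i_0\le i<N$, where $i_0$ depends only on $S$. If $i\geq0$, this point lies in $d_-$ strictly to the left of $p_N$, so it is outside $I_N$. The finitely many points $p_i$ with $i_0\le i<0$ are outside $\bar\xi$, so they are outside $I_N$ for large $N$.
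\end{proof}

\begin{proposition}\label{prop:criterion}
A circular order $c$ on $G$ is isolated if and only if it has finite type and $s(c)=0$.
\end{proposition}

\begin{proof}
An isolated order has finite type by Proposition \ref{prop:approx} and Lemma \ref{lem:model}(1). So let $c$ have finite type, and let $\rho$ be its standard model.

Suppose $s(c)>0$, and let $W$ be any window. Apply Lemma \ref{lem:deep} to orbit points $p$ and $q$, and write $p_N=yx_0$ and $q_N=y'x_0$. Choose $h_e$ commuting with $G_e$, supported in $G_eI$, and such that $h_e(p_N)=q_N$. Use the identity on the other orbits of edges. By (i), this defines a $W$-bending $\rho'$. By (ii), (iii) and \eqref{eq:track},
\[
\rho'(y)x_0=\Phi_v(p_N)=\Phi_uh_e(p_N)=\Phi_u(q_N)=\rho'(y')x_0 .
\]
So $U_W(c)\ne\{c\}$ by Lemma \ref{lem:bend}(2), and $c$ is not isolated.

Suppose $s(c)=0$. Then every block has a first and a last element. Choose $W$ so large that, for every $e$, the set $X_e$ contains the first and last elements of all blocks of $e$. Let $M_e\subset S^1$ be the union of the closed, possibly degenerate, arcs spanned by the blocks in $L_e$. Then $M_e\cap M_{\bar e}=\emptyset$, and $M_f\subset M_e$ whenever $L_f\subset L_e$.

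In a $W$-bending $\rho'$, each $h_e$ preserves $M_e$. By \eqref{eq:track}, if $e$ has origin $u$ and $x\in L_e$, then $\rho'(x)x_0\in\Phi_u(M_e)$. Similarly, if $y\in L_{\bar e}$, then $\rho'(y)x_0\in\Phi_u(M_{\bar e})$. Hence $\rho'(x)x_0\ne\rho'(y)x_0$ whenever $xo\ne yo$. So the stabilizer of $x_0$ lies in $G_o$, and it is trivial by admissibility. Lemma \ref{lem:bend}(2) gives $U_W(c)=\{c\}$.
\end{proof}

\subsection{Density of isolated orders}
The surgery needs gaps from a prescribed orbit close to $\xi$. It also needs a way to change the vertex at which a point lies. The next two lemmas provide these.

\begin{lemma}\label{lem:nearby}
Let $\xi$ and $\zeta$ be singular gaps of a standard model. Every open interval containing $\bar\xi$ meets a translate of $\zeta$.
\end{lemma}

\begin{proof}
Otherwise $\bar\xi$ lies in a component $J$ of $S^1\setminus\overline{G\zeta}$. The stabilizer of $J$ acts transitively on the orbit points in $J$. It fixes the cut determined by an endpoint of $J$, so it is cyclic by Lemma \ref{lem:cuts}(1). Thus only finitely many orbit points of $J$ lie between any two given ones. This is impossible, because orbit points accumulate at $\bar\xi$ from both sides.
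\end{proof}

\begin{lemma}\label{lem:finger}
Let $\cD$ be a ping-pong partition. Let $\eta\notin Gx_0$ lie at $w$, and let $f=(w,w')$. Then the same action has a ping-pong partition with the same gaps in which $\eta$ lies at $w'$. It is obtained by changing only the sets $D_{gf}$ and $D_{g\bar f}$, and only in arbitrarily small neighborhoods of the points of $gG_f\eta$.
\end{lemma}

\begin{proof}
Let $C$ be the cell containing $\eta$. Let $K\subset C$ be a small closed interval about $\eta$ with no orbit points. For every $g\in G$, add $gK$ to $D_{gf}$ and remove its interior from $D_{g\bar f}$. The stabilizer of a cell is finite and preserves an interval, so it is trivial. Hence the intervals $gK$ lie in distinct cells, and (P1)--(P4) still hold. The cell $C$ is replaced by three consecutive cells, of which the middle one is $\Int K$ and lies at $w'$. So the gaps do not change.
\end{proof}

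\begin{proposition}\label{prop:surgery}
Let $c$ have finite type with $s(c)\ge2$. Then every $U_W(c)$ contains an order $c'$ of finite type with $s(c')\le s(c)-2$.
\end{proposition}

\begin{proof}
In the standard model, take singular gaps $\xi$ and $\zeta$ in different orbits. We use the notation of Lemma \ref{lem:deep} for $\xi$. Both $d_-$ and $d_+$ contain orbit points. By Lemma \ref{lem:nearby}, one of them meets a translate of $\zeta$. So we can choose $p\in d_-$ and $q\in d_+$, lying in cells and outside $Gx_0$, such that $\xi$, the gap of $p$ and the gap of $q$ belong to three different orbits. Take $N$ and $I$ as in Lemma \ref{lem:deep}.

Apply Lemma \ref{lem:finger} along the geodesic in (ii) until $p_N$ lies at $v$. Then apply it along the geodesic in (iii) until $q_N$ lies at $u$. By (ii) and (iii), we can do this without changing $D_e$ or $D_{\bar e}$ inside $\bar I$. Call the new partition $\cD$. It has the same gaps as before, so $\nu(\cD)=s(c)+1$.

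Let $P$ be the cell at $v$ containing $p_N$, and let $Q$ be the cell at $u$ containing $q_N$. Let $A$ be the cell at $v$ that ends at $m$, and let $B=\tau(A)$, a cell at $u$. Choose closed intervals without orbit points
\[
K_p=[p^-,p^+]\subset P\cap I,\qquad K_q=[q^-,q^+]\subset Q\cap I .
\]
In $I$ we have $p^-<p^+<m<q^-<q^+$. Put
\[
E_e=D_e\cup G_eK_q,\qquad E_{\bar e}=D_{\bar e}\cup G_eK_p .
\]
Extend these equivariantly, and put $E_f=D_f$ on the other orbits of edges. The translates of $K_p$ and $K_q$ lie in distinct cells, so (P1), (P3) and (P4) hold.

Choose $h_e$ commuting with $G_e$, supported in $G_eI$, and such that
\[
h_e(p^-)=m,\qquad h_e(p^+)=q^-,\qquad h_e(m)=q^+ .
\]
Use the identity on the other orbits of edges. By (i), this is a $W$-bending. The set $D_e\cap I$ is the part of $I$ to the left of $m$, together with $m$, so \eqref{eq:glue} holds. The bent action therefore has a ping-pong partition $\cD'$, and it realizes an order $c'\in U_W(c)$.

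We now count gaps. Use $\Phi_w$ to identify the cells of $\cD'$ at $w$ with the components of the complement of the sets $E_f$ with origin $w$. They are the cells of $\cD$, except that $P$ is replaced by a left part $P'$ and a right part $P''$, the cell $Q$ is replaced by $Q'$ and $Q''$, and likewise for their translates. A cell at $v$ that ends at $t\in\partial E_{\bar e}$ is followed by the cell at $u$ that begins at $h_e(t)$. The symmetric rule holds for $\bar e$. Thus the new permutation sends
\[
P'\mapsto B,\qquad A\mapsto Q'',\qquad Q'\mapsto P'' ,
\]
and, up to translation, all other transitions are unchanged. Modulo $G$, the cells $P$, $A$ and $Q$ belonged to three different cycles of $\tau$. These cycles are now joined into the single cycle
\[
P',\,B,\dots,A,\,Q'',\dots,Q',\,P'',\dots .
\]
Hence $\nu(\cD')=\nu(\cD)-2$, and $s(c')\le s(c)-2$ by Lemma \ref{lem:model}(1).
\end{proof}

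\begin{proposition}\label{prop:dense}
If $b_1(G)$ is odd, no circular order on $G$ is isolated. If $b_1(G)$ is even, the isolated circular orders are dense in $CO(G)$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{lem:model}(2) and Proposition \ref{prop:criterion}. For the second, a nonempty open set contains orders of finite type by Proposition \ref{prop:approx}. Choose one of them, $c$, with $s(c)$ minimal. Then $s(c)$ is even, and $s(c)<2$ by Proposition \ref{prop:surgery}. So $c$ is isolated by Proposition \ref{prop:criterion}.
\end{proof}

\begin{proposition}\label{prop:perfect}
Every non-isolated circular order on $G$ is a limit of other non-isolated circular orders.
\end{proposition}

\begin{proof}
Suppose that $c$ is the only non-isolated order in $U_W(c)$. Then $U_W(c)$ is countable. If $1$ has a successor $\alpha$ for $c$, enlarge $W$ so that $\alpha\in X_o$. By Lemma \ref{lem:bend}, a realization of $c$ has a $W$-bending in which the stabilizer $H$ of $x_0$ is nontrivial, and all its refinements lie in $U_W(c)$. The group $H$ is free. A non-abelian free group has uncountably many left orders, so $H=\langle\gamma\rangle$ is infinite cyclic.

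Let $c^+$ and $c^-$ be the two refinements. The successor of $1$ for $c^\pm$ is $\gamma^{\pm1}$. Neither order equals $c$, since a $W$-bending keeps the points of $X_o$ distinct. So both are isolated, and both have finite type and no singular cuts.

For each of $c^\pm$, consider the cut $\kappa$ that has $H$ as a final segment. It is not a jump, so $\kappa_-=\kappa_+$. The point $\kappa_+$ is the same for both orders, because they induce the same order on $G\setminus H$. But $\kappa_-$ is the attracting end of $\gamma$ for $c^+$ and its repelling end for $c^-$. This is a contradiction.
\end{proof}

\subsection{Infinitely many isolated orders up to automorphism}

\begin{proposition}\label{prop:aut}
Let $b_1(G)$ be even and let $c_0\in CO(G)$. The isolated circular orders with the torsion data of $c_0$ meet infinitely many $\Aut(G)$-orbits.
\end{proposition}

\begin{proof}
The set $\Rot(c)=\{\rot_c(g):g\in G\}$ depends only on the $\Aut(G)$-orbit of $c$. We claim that it is finite when $c$ has finite type. In the standard model, let $k$ bound the number of components of the sets $D_e$. If $g$ has infinite order, take an edge $e$ on its axis, pointing in the direction of translation. Then $gD_e\subset D_e$. So $g^j$ maps some component of $D_e$ into itself for some $1\le j\le k$, and $j\rot_c(g)=0$. The elements of finite order have bounded order. This proves the claim.

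Next we find an admissible action, with the torsion data of $c_0$, in which some element has irrational rotation number. Let $\theta\colon G\to\QQ/\ZZ$ extend this torsion data, and let $\rho_0$ be the corresponding action by rotations. Its kernel $F$ has finite index in $G$. By Proposition \ref{prop:approx} and Lemma \ref{lem:bend}(3), there is a path $(\rho_t)$ of bendings of $\rho_0$ such that $\rho_1$ realizes an order of finite type for a suitable base point.

Suppose that all rotation numbers along this path are rational. Lift the paths $\rho_t(g)$, for $g\in F$, to paths of homeomorphisms of $\RR$ starting at the identity. The translation numbers of the lifts are continuous and rational, so they are zero. At $t=1$ we get an action of $F$ on $\RR$ which commutes with integer translations and in which every element has a fixed point. The orbit of $0$ is then contained in $(-1,1)$, and its supremum is fixed by $F$. So $\rho_1(F)$ fixes a point of $S^1$, and $F$ fixes a cut. This contradicts Lemma \ref{lem:cuts}(1).

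Thus $\rot\rho_t(g)$ is irrational for some $t$ and $g$. Let $c$ be a refinement of $\rho_t$. Then $\rot_c(g)$ is irrational, and $c$ has the torsion data of $c_0$. By Proposition \ref{prop:dense}, $c$ is a limit of isolated orders $c_i$ with this torsion data. Since $\rot_{c_i}(g)\to\rot_c(g)$, the denominators of the rational numbers $\rot_{c_i}(g)$ are unbounded. So infinitely many of the finite sets $\Rot(c_i)$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A nonempty, compact, metrizable, totally disconnected space with no isolated point is a Cantor set. So (1) follows from Proposition \ref{prop:dense}. In case (2), Propositions \ref{prop:dense} and \ref{prop:aut} give the assertions on isolated orders. In particular $CO(G)$ is infinite, so its derived set is nonempty. This set has no isolated point by Proposition \ref{prop:perfect}.
\end{proof}

\section{Isolated left orders}

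Let $\hG$ and $z$ be as in Theorem \ref{thm:left}. For a left order on $\hG$ with $z>1$, put
\[
C=\{g\in\hG: z^{-k}<g<z^k\text{ for some }k\}.
\]
Since $z$ is central, $C$ is a convex subgroup. In particular, it contains all roots of its elements. The order belongs to $LO_+(\hG)$ exactly when $C=\hG$.

\subsection{Orders for which the center is cofinal}

\begin{lemma}\label{lem:local}
The set $LO_+(\hG)$ is open in $LO(\hG)$, and $\pi\colon LO_+(\hG)\to CO(G)$ is a local homeomorphism. There is $c_0\in CO(G)$ such that the image of $\pi$ contains every circular order with the torsion data of $c_0$.
\end{lemma}

\begin{proof}
Fix a finite presentation of $\hG$ with generators $z,a_1,\dots,a_k$, and let $\bar a_i$ be the image of $a_i$ in $G$. For $\mathbf n\in\ZZ^k$, let $\widehat V_{\mathbf n}$ be the set of left orders with $z^{n_i}\le a_i<z^{n_i+1}$ for all $i$. These sets are clopen, and their union is $LO_+(\hG)$.

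Let $V_{\mathbf n}$ be the set of $c\in CO(G)$ for which $z\mapsto(1,1)$, $a_i\mapsto(\bar a_i,n_i)$ defines a homomorphism $\hG\to G_c$. Such a homomorphism is automatically an isomorphism of central extensions. Checking the relations involves finitely many values of $c$, so $V_{\mathbf n}$ is clopen. By the description of the fibers of $\pi$, the map $\pi\colon\widehat V_{\mathbf n}\to V_{\mathbf n}$ is a continuous bijection. It is a homeomorphism by compactness.

The extension splits over a free subgroup of finite index in $G$. The transfer therefore gives a homomorphism $\hat\theta\colon\hG\to\QQ$ with $\hat\theta(z)=1$. As $\hG$ is torsion-free, $\hat\theta$ is injective on the preimage of every finite subgroup of $G$. Hence the induced action $\rho_0$ of $G$ by rotations is admissible. Let $c_0$ be a refinement of $\rho_0$.

The action $\rho_0$ lifts to an action of $\hG$ on $\RR$ in which $z$ is the unit translation. By path lifting and Lemma \ref{lem:bend}(3), so does a realization of any order $c$ with the torsion data of $c_0$. The orbit of a lift of the base point then defines an element of $\pi^{-1}(c)$.
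\end{proof}

\subsection{Orders for which the center is not cofinal}
In the next proof, the case $b_1(G)\ge2$ adapts the perturbation argument for free groups and free products in \cite{Nav1,Riv}. For $F_n\times\ZZ$, compare \cite{MMRT}.

\begin{lemma}\label{lem:noncofinal}
If $\langle z\rangle$ is not cofinal for a left order $<$ on $\hG$, then $b_1(G)\geq1$ and $<$ is not isolated.
\end{lemma}

\begin{proof}
We may assume $z>1$. Let $N$ be the subgroup generated by the preimages of the finite subgroups of $G$. It is normal, and $\hG/N\cong\pi_1(G\backslash T)$ is free of rank $r=b_1(G)$. Since $N$ is generated by roots of powers of $z$, we have $N\subset C\ne\hG$. So $r\ge1$.

Fix a finite set $S\subset\hG$. We construct two different left orders that give the same signs as $<$ to the elements of $S$. Any action on $\RR$ of a subgroup of $\hG$ defines a left order on that subgroup: declare $g$ positive if $g(0)>0$, or if $g(0)=0$ and $g>1$. We call it the \emph{associated order}.

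Suppose $r\ge2$. The free group $\hG/N$ acts on the ordered set $\hG/C$. Extend this to an action on $\RR$ in which $0$ is the coset $C$. The associated order on $\hG$ is $<$, and the orbit of $0$ has no maximum. Write the images of the elements of $S$ as words in a free basis. Let $M\geq0$ be the largest point visited when these words are applied to $0$ letter by letter.

Let $w$ be a shortest word with $w(0)>M$. Let $b$ be a basis element such that the leftmost letter of $w$ is not $b^{\pm1}$. Keep $b$ unchanged on $\{t: t\le M,\ b(t)\le M\}$. Redefine it on the rest of the line so that it moves $w(0)$ to the right, or so that it moves $w(0)$ to the left. Neither change affects $w(0)$ or the images of $0$ under $S$. So both associated orders agree with $<$ on $S$. They give opposite signs to a lift of $w^{-1}bw$.

Suppose $r=1$. Then $C/N$ is a proper subgroup of $\ZZ$ that is closed under roots, so $C=N$. The group $G$ is an HNN extension, over a finite subgroup, of a group $A$ generated by finite subgroups. Both associated subgroups are proper in $A$, since otherwise $G$ would be virtually cyclic. The group $N/\langle z\rangle$ is the amalgam of a bi-infinite line of copies of $A$. Cutting this line sufficiently far out, we get
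\[
N=B*_KB',\qquad S\cap N\subset B,\qquad B\ne K\ne B',
\]
where $K$ is the preimage of a finite group. Thus $K$ is infinite cyclic and contains $z$.

Realize the order on $N$ by an action on $\RR$ in which the orbit of $0$ is free and unbounded in both directions. As $K$ is cofinal in $N$, we may assume that it acts as the group of integer translations. Choose $b\in B\setminus K$ and $b'\in B'\setminus K$ with $b(0),b'(0)\in(0,1)$. Keep the action of $B$, and conjugate the action of $B'$ by a homeomorphism that fixes $0$ and commutes with $K$. In this way we can place $b'(0)$ on either side of $b(0)$. The two associated orders on $N$ are different, and both agree with $<$ on $B$. Extend them to $\hG$ by the order that $<$ induces on $\hG/N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:left}}
By Lemma \ref{lem:local}, both $CO(G)$ and $LO(\hG)$ are nonempty. By Lemma \ref{lem:noncofinal}, every isolated left order or its reverse belongs to $LO_+(\hG)$. By Lemma \ref{lem:local}, an element of $LO_+(\hG)$ is isolated exactly when its image under $\pi$ is. So Theorem \ref{thm:main} gives (1) and the density assertion in (2).

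The center of $G$ is finite, so the center of $\hG$ is infinite cyclic. Its subgroup $\langle z\rangle$ is therefore characteristic in $\hG$. An automorphism that takes one element of $LO_+(\hG)$ to another must fix $z$. It then descends to an automorphism of $G$ relating their images under $\pi$, as in \cite[Section 4]{JM}. By Proposition \ref{prop:aut} and Lemma \ref{lem:local}, the images of the isolated orders meet infinitely many $\Aut(G)$-orbits. This completes the proof of (2).

If $b_1(G)=0$, then $\langle z\rangle$ is cofinal for every left order, by Lemma \ref{lem:noncofinal}. So $LO(\hG)$ is locally homeomorphic to $CO(G)$. By Theorem \ref{thm:main}, its isolated points are dense and its derived set has no isolated point. The derived set is nonempty because $LO(\hG)$ is compact and infinite. This proves (3). \qed

\begin{thebibliography}{AAMMT}

\bibitem[AAMMT]{AAMMT} J. Alonso, S. Alvarez, D. Malicet, C. Meni\~no Cot\'on and M. Triestino, \emph{Ping-pong partitions and locally discrete groups of real-analytic circle diffeomorphisms, I: Construction}, arXiv:1906.03578.

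\bibitem[CG]{CG} A. Clay and T. Ghaswala, \emph{Free products of circularly-ordered groups with amalgamated subgroup}, J. Lond. Math. Soc. \textbf{100} (2019); arXiv:1807.08082.

\bibitem[DD]{DD} T. V. Dubrovina and N. I. Dubrovin, \emph{On braid groups}, Sb. Math. \textbf{192} (2001), 693--703.

\bibitem[Ito]{Ito} T. Ito, \emph{Dehornoy-like left orderings and isolated left orderings}, J. Algebra \textbf{374} (2013), 42--58.

\bibitem[JM]{JM} C. Jibiki and S. Maruyama, \emph{Isolated circular orders on free products of cyclic groups}, arXiv:2410.16932.

\bibitem[KPS]{KPS} A. Karrass, A. Pietrowski and D. Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

\bibitem[MMRT]{MMRT} D. Malicet, K. Mann, C. Rivas and M. Triestino, \emph{Ping-pong configurations and circular orders on free groups}, Groups Geom. Dyn. \textbf{13} (2019), 1195--1218.

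\bibitem[MR]{MR} K. Mann and C. Rivas, \emph{Group orderings, dynamics, and rigidity}, Ann. Inst. Fourier \textbf{68} (2018), 1399--1445.

\bibitem[Mat1]{Mat1} S. Matsumoto, \emph{Dynamics of isolated left orders}, J. Math. Soc. Japan \textbf{72} (2020), 185--211.

\bibitem[Mat2]{Mat2} S. Matsumoto, \emph{Isolated circular orders of $\PSL(2,\ZZ)$}, Groups Geom. Dyn. \textbf{15} (2021), 1421--1448.

\bibitem[McC]{McC} S. H. McCleary, \emph{Free lattice-ordered groups represented as $o$-$2$ transitive $l$-permutation groups}, Trans. Amer. Math. Soc. \textbf{290} (1985), 69--79.

\bibitem[Nav1]{Nav1} A. Navas, \emph{On the dynamics of (left) orderable groups}, Ann. Inst. Fourier \textbf{60} (2010), 1685--1740.

\bibitem[Nav2]{Nav2} A. Navas, \emph{A remarkable family of left-ordered groups: central extensions of Hecke groups}, J. Algebra \textbf{328} (2011), 31--42.

\bibitem[Pe\l]{Pel} A. Pe\l czy\'nski, \emph{A remark on spaces $2^X$ for zero-dimensional $X$}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{13} (1965), 85--89.

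\bibitem[Riv]{Riv} C. Rivas, \emph{Left-orderings on free products of groups}, J. Algebra \textbf{350} (2012), 318--329.

\bibitem[Zhe]{Zhe} S. D. Zheleva, \emph{Cyclically ordered groups}, Siberian Math. J. \textbf{17} (1976), 773--777.

\end{thebibliography}

\end{document}
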